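\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,latexsym,a4wide}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}{{\it Proof:\/}}{\hfill$\Box$\vskip 0.1in}
\newcommand{\size}{\mathit{size}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\title{Classifying the complexity of scheduling equal length parallel jobs with release times and deadlines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A parallel job occupies several processors at once, and their number is its size. For unit length jobs with release times and deadlines, feasibility on two processors has been known to be polynomial since 2003. We show that it is strongly NP-complete on three processors, on four processors with sizes $1,2,4$, and on two processors when all jobs have length two. Maximizing the number of unit jobs that meet their deadlines is strongly NP-hard already on two processors. These results are part of a complete classification: for every fixed number of processors, set of sizes and job length, we determine whether each of the two problems is polynomial or strongly NP-hard. We also give a totally unimodular linear program that minimizes total tardiness or total weighted completion time for unit jobs of sizes $1$ and $k$ with release times, on any number of processors.
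\end{abstract}

\section{Introduction}

This paper is about scheduling $n$ jobs of a common length $p$ on $m$ identical processors. Job $j$ has an integer \emph{window} $[r_j,d_j]$ and a size, taken from a set $S\subseteq\{1,\ldots,m\}$. It must run without interruption inside its window, on as many processors as its size. The \textsc{Deadline Problem} asks whether all jobs can be scheduled. It is the decision version of $Pm|r_j;p_j=p;\size_j|L_{\max}$. The \textsc{Throughput Problem}, written $Pm|r_j;p_j=p;\size_j|\sum U_j$, asks to schedule as many jobs as possible.

If $m$ is part of the input, both problems contain bin packing. The question is what happens when $m$ is fixed, so that there are only constantly many ways to fill the processors. Baptiste and Schieber \cite{BS} solved the deadline problem for $p=1$ and $S=\{1,m\}$, which covers unit jobs on two processors. To our knowledge the problem has remained open for unit jobs on every fixed number $m\ge3$ of processors, and for longer jobs on two processors. The same goes for the throughput of unit jobs on two processors.

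We settle both problems for all $m$, $S$ and $p$. Say that a multiset of sizes from $S$ \emph{fits} if its sum is at most $m$. We call the pair $(m,S)$ \emph{tame} if there are integers $M\ge0$, $k\ge1$ and a partition of $S$ into possibly empty sets $S_0,S_1,S_2$ such that a multiset with $n_i$ elements from $S_i$ fits exactly when
\begin{equation}\label{eq:tame}
 \max\{n_0-1,0\}+n_1+k\,n_2\le M .
\end{equation}
The system then behaves as if it had $M$ \emph{main} processors, of which every job needs either $1$ or $k$, and one \emph{extra} processor that accepts only sizes from $S_0$. The pair is \emph{flat} if it is tame with $S_2=\emptyset$. It is \emph{uniform} if $\floor{m/s}$ is the same for all $s\in S$, so that whether a multiset fits depends only on its cardinality. For instance $(m,\{1,k\})$ is tame, $(11,\{3,4,8\})$ is tame with $M=k=2$, and $(5,\{2,3\})$ is flat. The table below lists the polynomial cases. \emph{Every other case is strongly NP-hard.}

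\begin{center}
\begin{tabular}{l|cc|l}
 & $p=1$ & $p\ge2$ & \\ \hline
\textsc{Deadline Problem} & tame & uniform & Theorems \ref{thm:unit} and \ref{thm:long}\\
\textsc{Throughput Problem} & flat & uniform & Theorem \ref{thm:throughput}
\end{tabular}
\end{center}

The hardness of the deadline problem comes from one kind of gadget, which we call a \emph{switch}. It is a short stretch of time where a job of one size has two possible positions, and where the position determines how many jobs of another size can be added. We show that any switch suffices to encode satisfiability, and that a switch exists outside the cases of the table. For tame pairs we reduce the problem to shortest paths. Throughput needs a second reduction, in which the choice of the rejected jobs plays the part of the switch.

Finally we show that $P|r_j;p_j=1;\size_j\in\{1,k\}|\sum T_j$ and the same problem with objective $\sum w_jC_j$ are polynomial. So for unit jobs on two processors, total tardiness is easy while the number of tardy jobs is hard.

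\section{Scheduling unit jobs of tame sizes}\label{sec:tame}

We begin with conventions that hold for every $p$. Rounding all starting times down preserves feasibility, so we assume that they are integers. \emph{Slot} $t$ is the interval $[t-1,t]$. Starting times that respect the windows form a feasible schedule exactly when the jobs running in each slot fit, because processors can then be handed out in order of starting time. A job whose window has length $p$ is \emph{pinned}. In the rest of this section $p=1$.

\subsection{Previous work}

For fixed $m$, the makespan of unit jobs without release times can be minimized in polynomial time \cite{BDW}, and so can the total completion time of equal length jobs with release times \cite{Baptiste}. Several two processor cases are solved in \cite{BKRZ}. With both release times and deadlines, the result of \cite{BS} for sizes $1$ and $m$ was simplified by D\"urr and Hurand \cite{DH}. Their variables count the jobs of size $m$ completed by each time. This gives a system of difference constraints, and Hall's theorem recovers the schedule. We use these variables here and in Section~\ref{sec:sum}. What needs to be shown here is that the extra processor changes only the right hand sides of the system.

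As in \cite{BS}, it is enough to look at $n$ slots. Run the jobs one per slot, ignoring deadlines and never idling while a released job waits, and keep the $n$ slots used. Now take a schedule of any subset of the jobs, and move jobs to earlier empty slots as long as their release times allow it. Suppose that slot $t$ is nonempty, and let $[s,t]$ be the longest run of nonempty slots ending there. All jobs in this run are released at time $s$ or later, so at least $t-s$ jobs are released in $[s,t-1]$. The one-per-slot schedule cannot finish them by time $t-1$, hence slot $t$ was kept.

We therefore delete the other slots, number the remaining ones $1,\ldots,n$ and adjust the windows. Then $0\le r_j<n$ for all $j$. In the deadline problem we can assume that no window has become empty.

\subsection{A system of difference constraints}

Let $(m,S)$ be tame. A job is \emph{wide} if its size is in $S_2$, and \emph{narrow} otherwise. For $0\le s<t\le n$, let $J^i_{s,t}$ be the set of jobs with size in $S_i$ and window inside $[s,t]$. Let $e_{s,t}$ be the largest number of jobs of $J^0_{s,t}$ that can be assigned to distinct slots of their windows, and put $h_{s,t}=|J^0_{s,t}|+|J^1_{s,t}|-e_{s,t}\ge0$. The variable $x_t$ stands for the number of wide jobs completed by time $t$. We require $x_0=0$ and
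\begin{align*}
\forall\, 0\le s<t\le n:&\quad x_t-x_s\ge |J^2_{s,t}| &\textbf{(wide)}\\
\forall\, 0\le s<t\le n:&\quad x_t-x_s\le \floor{(M(t-s)-h_{s,t})/k}. &\textbf{(narrow)}
\end{align*}
The first family reserves enough room for the wide jobs. The second leaves enough main processors for the narrow jobs that the extra processor cannot take.

\begin{lemma}
The system has an integer solution if and only if all jobs can be scheduled.
\end{lemma}
\begin{proof}
Given a schedule, put one job with size in $S_0$ on the extra processor in every slot that has such a job. This concerns at most $e_{s,t}$ jobs of $J^0_{s,t}$. Summing (\ref{eq:tame}) over the slots of $[s,t]$ gives (narrow), and (wide) is clear.

Conversely, let $x$ be an integer solution. The constraints for $s=t-1$ give $0\le k(x_t-x_{t-1})\le M$. In slot $t$ we create $x_t-x_{t-1}$ wide places, $M-k(x_t-x_{t-1})$ main places and one extra place. By (\ref{eq:tame}) it suffices to match every job to a suitable place in its window, so we check Hall's condition. Wide and narrow jobs use different places, and so do jobs whose windows share no slot. It is therefore enough to consider a set $X$ of jobs, all wide or all narrow, whose windows have an interval $[s,t]$ as their union.

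For wide jobs the condition follows from (wide). For narrow jobs, let $X_0=X\cap J^0_{s,t}$, and let $\eta$ be the number of extra places in the windows of $X_0$. Then $e_{s,t}\le |J^0_{s,t}\setminus X_0|+\eta$. By (narrow), the number of places adjacent to $X$ is at least
\[
 h_{s,t}+\eta\ \ge\ |X_0|+|J^1_{s,t}|\ \ge\ |X| ,
\]
as required.
\end{proof}

\begin{theorem}\label{thm:tame}
If $(m,S)$ is tame, the deadline problem for unit jobs can be decided in time $O(n^3)$.
\end{theorem}
\begin{proof}
On one processor the earliest deadline rule, dropping jobs as they expire, schedules a maximum number of unit jobs \cite{Glover}. One run on $J^0_{s,n}$ gives $e_{s,t}$ for all $t$, since the jobs due by $t$ have priority over the others. So the system can be written down in time $O(n^3)$. It has $O(n)$ variables and $O(n^2)$ difference constraints with integer bounds. The Bellman--Ford algorithm finds an integer solution or a negative cycle in time $O(n^3)$.
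\end{proof}

\section{Encoding satisfiability}\label{sec:sat}

In this section $m$, $S$ and $p$ are arbitrary constants. The time line is cut into consecutive intervals called \emph{blocks}. \emph{Local} jobs have their window inside one block. \emph{Red} jobs, all of one size, and \emph{blue} jobs, all of another size, carry information between blocks.

The closest earlier reduction is that of Elffers and de Weerdt \cite{EW}, for a single machine and two job lengths greater than one. Two features of our construction appear in theirs. Nested windows of two kinds of jobs transmit a choice between an early and a late position, and the time line has one section per literal, through which the status of every clause is passed.

\subsection{Chains}

Every block $B$ contains two marked times $d_B$ and $r_B$, with $r_B>d_B-p$. A red job inside $B$ is \emph{early} if it ends by $d_B$, and \emph{late} if it starts at $r_B$ or afterwards. It cannot be both. A placement of red jobs is \emph{regular} if every block contains exactly one of them, and this job is early or late. The block is then called early or late as well.

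We partition the blocks into \emph{chains} that do not cross. This means that there are no four blocks which, in order of time, alternate between two chains. For a chain $B_1<\cdots<B_h$ we create $h$ red jobs. For each $i<h$ there is a \emph{link} with window $[r_{B_i},d_{B_{i+1}}]$. The last job is the \emph{spare}. Its window is the \emph{span} of the chain, from the beginning of $B_1$ to the end of $B_h$.

\begin{lemma}\label{lem:chain}
In a regular placement that respects the windows, every block holds a job of its own chain, and no early block precedes a late block of the same chain. Conversely, choose a position in every block so that each chain is entirely early or entirely late. Then the red jobs can be assigned to these positions.
\end{lemma}
\begin{proof}
We use induction on the length of the span. Since chains do not cross, any other block in the span of $B_1<\cdots<B_h$ belongs to a chain of shorter span, and is taken by a job of that chain. So the $h$ jobs of our chain occupy $B_1,\ldots,B_h$. Link $i$ is then either late in $B_i$ or early in $B_{i+1}$. Hence if $B_i$ is early, so is $B_{i+1}$.

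For the converse, in an early chain put the spare in $B_1$ and link $i$ in $B_{i+1}$. In a late chain put link $i$ in $B_i$ and the spare in $B_h$.
\end{proof}

Blocks will be of two types, $P$ and $Q$, so the time line is a word on these two letters. A $P$ is \emph{open} if it is early, and a $Q$ is \emph{open} if it is late. All other blocks are \emph{closed}. A \emph{cell of width $c$} is a factor $P^cQ^c$ of the word. By Lemma~\ref{lem:chain}, a cell that lies in one chain cannot have both an open $P$ and an open $Q$, so at most $c$ of its blocks are open. A cell that is entirely early or entirely late has exactly $c$ open blocks.

\subsection{Switches}

Consider a time interval, some local jobs with windows inside it, a red size and a blue size. An \emph{extension} is a feasible schedule of the local jobs together with any number of additional red and blue jobs. The additional jobs have no windows, but each must run in at least one slot of the interval. We have a \emph{switch} if there are times $u<v$ with the following two properties.
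\begin{enumerate}
\item In every extension, all additional jobs lie inside the interval, there is at most one red job, and it starts at $u$ or at $v$.
\item Both starting times occur. The maximum number of blue jobs when the red job starts at $u$ differs from the maximum when it starts at $v$.
\end{enumerate}

\begin{lemma}\label{lem:switch}
If there is a switch for $m,S,p$, then the deadline problem for $m,S,p$ is strongly NP-complete.
\end{lemma}
\begin{proof}
Membership in NP is clear. Let $g$ and $g+\delta$, with $\delta>0$, be the two maxima of the switch. We use the switch as a block $B$, with $d_B=u+p$ and $r_B=v$. Reversing time gives a second switch, with early and late exchanged. We name the two switches $P$ and $Q$ so that a closed block has room for $g$ blue jobs and an open block has room for $g+\delta$.

\paragraph{Construction}
Take a formula with variables $z_1,\ldots,z_\nu$ and clauses $C_1,\ldots,C_q$. Number the literals $\lambda_{2h-1}=z_h$ and $\lambda_{2h}=\neg z_h$. Let $c_{l,i}=1$ if $\lambda_l\in C_i$, and $c_{l,i}=2$ otherwise. The time line is the concatenation, for $l=1,\ldots,2\nu$, of the words
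\[
 L_{l,q}\cdots L_{l,1}\;Z_l\;R_{l,1}\cdots R_{l,q}.
\]
Here $L_{l,i}$ and $R_{l,i}$ are cells of width $c_{l,i}$. The single block $Z_l$ is a $P$ for odd $l$ and a $Q$ for even $l$. The chains are the pairs $\{Z_{2h-1},Z_{2h}\}$ and the sets $K_{l,i}=R_{l,i}\cup L_{l+1,i}$ for $0\le l\le2\nu$, where $R_{0,i}$ and $L_{2\nu+1,i}$ are empty. They do not cross, and they define the red jobs.

Next we give a \emph{demand} $D(I)$ to some intervals $I$ of blocks. The interval $I_{l,i}$ goes from the first $Q$ of $L_{l,i}$ to the last $P$ of $R_{l,i}$, and
\[
 D(I_{l,i})=c_{l,i}+2\sum_{j<i}c_{l,j}.
\]
In addition, the first block of each $L_{1,i}$ and the last block of each $R_{2\nu,i}$ are one-block intervals of demand $1$. Any two of all these intervals are nested or disjoint.

Put $E(I)=g|I|+\delta D(I)$, where $|I|$ is the number of blocks of $I$. We create $E(I)-\sum_{I'}E(I')$ blue jobs with window $I$, where $I'$ ranges over the maximal intervals of the family strictly inside $I$. This number is nonnegative. Indeed such $I'$ exist only for $I=I_{l,i}$ with $i>1$, where they are $I_{l,i-1}$ and at most one single block, and $D(I_{l,i})\ge D(I_{l,i-1})+2$. Exactly $E(I)$ blue jobs have their window inside $I$. The number of jobs and the length of the time line are $O(\nu q)$.

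\paragraph{From a schedule to an assignment}
The local jobs of a block and the red and blue jobs that meet it form an extension. There are as many red jobs as blocks, so their placement is regular. Counting blue jobs shows that every $I$ in the family has at least $D(I)$ open blocks.

Set $z_h$ to true if and only if $Z_{2h-1}$ is open. The blocks $Z_{2h-1}$ and $Z_{2h}$ are not both open, so $\lambda_l$ is true whenever $Z_l$ is open. Suppose that $C_i$ is false. We show by induction on $l$ that all $Q$'s of $L_{l,i}$ are early and that some $P$ of $R_{l,i}$ is early.

The first claim follows from Lemma~\ref{lem:chain}, because these $Q$'s are preceded in their chain by an early block. This is the first block of $L_{1,i}$ if $l=1$, and a $P$ of $R_{l-1,i}$ otherwise. So these $Q$'s are closed. The complete cells inside $I_{l,i}$ have at most $2\sum_{j<i}c_{l,j}$ open blocks. Hence at least $c_{l,i}$ blocks are open among $Z_l$ and the $P$'s of $R_{l,i}$. If $c_{l,i}=2$, one of them is a $P$ of $R_{l,i}$. If $c_{l,i}=1$, then $\lambda_l$ is false and $Z_l$ is closed, with the same conclusion. This proves the second claim.

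For $l=2\nu$ it follows that the last block of $R_{2\nu,i}$ is early, and thus closed. This contradicts its demand.

\paragraph{From an assignment to a schedule}
Make the chain $\{Z_{2h-1},Z_{2h}\}$ early if $z_h$ is true and late otherwise. Then $Z_l$ is open exactly when $\lambda_l$ is true. For each clause $C_i$ pick a true literal $\lambda_{l(i)}\in C_i$. Make $K_{l,i}$ early for $l<l(i)$ and late for $l\ge l(i)$. This meets the demands of the single blocks.

The complete cells inside $I_{l,i}$ have exactly $2\sum_{j<i}c_{l,j}$ open blocks. Another $c_{l,i}$ open blocks are supplied by the $P$'s of $R_{l,i}$ if $l<l(i)$, by $Z_l$ if $l=l(i)$, and by the $Q$'s of $L_{l,i}$ if $l>l(i)$. So all demands are met.

In every block, fix an extension with the chosen red position and the maximum number of blue positions. Lemma~\ref{lem:chain} assigns the red jobs. Every $I$ in the family contains at least $E(I)$ blue positions. We assign the blue jobs to free positions in order of increasing window length. When a job with window $I$ is treated, the blue jobs already placed in $I$ all have their window inside $I$, so a free position remains.
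\end{proof}

\section{Finding a switch}\label{sec:find}

Let $a=\min S$ and $\mu=\floor{m/a}$. The \emph{residual} of a multiset that fits is $m$ minus its sum. Let $\Lambda$ be the set of all residuals, including $m$. With pinned jobs we can reduce the number of free processors to any value in $\Lambda$. If $\rho\in\Lambda$, $s\in S$ and $\rho\ge s$, then $\rho-s\in\Lambda$. Subtracting $a$ repeatedly from $m$ shows that $\Lambda$ meets $[s,s+a)$ for every $s\in S$.

Two sizes $s\le s'$ are \emph{equivalent} if $\Lambda\cap[s,s')=\emptyset$. Replacing one by the other then never changes whether a multiset fits. Each equivalence class consists of consecutive elements of $S$.

\subsection{Unit jobs}

We will see that the following two conditions account for every pair that is not tame.
\begin{description}
\item[(A)] There are sizes $b<c$ and $\rho,\rho'\in\Lambda\cap[c,c+b)$ with $\floor{\rho/b}\ne\floor{\rho'/b}$.
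\item[(B)] There are inequivalent sizes $b<c$, a residual $\rho\in\Lambda\cap[c,c+a)$ and a multiset $G$ of sizes such that $\rho-\sum G\in[a,b)$.
\end{description}

\begin{lemma}\label{lem:AB}
If (A) or (B) holds, there is a switch for $p=1$.
\end{lemma}
\begin{proof}
In both cases the red size is $c$ and the blue size is $b$.

For (A), take two slots with $\rho$ and $\rho'$ free processors, and one more local job of size $b$ that may use either slot. A red job leaves fewer than $b$ processors in its slot. So there is at most one red job, and the local job takes the other slot. The room for blue jobs is $\floor{\rho'/b}-1$ or $\floor{\rho/b}-1$, depending on the slot of the red job.

For (B), take three slots with $\rho$, $\rho$ and $\rho'$ free processors, where $\rho'\in\Lambda$ and $b\le\rho'<\min\{c,b+a\}$. Such a $\rho'$ is obtained from an element of $\Lambda\cap[b,c)$ by subtracting a multiple of $a$. Add local jobs with the sizes in $G$ and window $[0,2]$, and a local job $j$ of size $a$ with window $[1,3]$; see Figure~\ref{fig:switch}. Note that $G$ is not empty.

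A red job does not fit in slot 3, and in slot 1 or 2 it leaves room for no further job. So there is at most one red job, and all of $G$ runs in the other one of the first two slots. There $G$ leaves room for size $a$ but not for size $b$. If the red job is in slot 1, then $j$ can use slot 2 and a blue job fits in slot 3. If the red job is in slot 2, then $j$ must use slot 3 and no blue job fits anywhere.
\end{proof}

\begin{figure}[htb]
\begin{center}
\begin{tabular}{l|c|c|c}
 & slot 1 & slot 2 & slot 3\\ \hline
early & red 3 & $2+1$ & $1+{}$blue 2\\
late & $2$ & red 3 & $1+1$
\end{tabular}
\caption{A switch on three processors. The local jobs have size 2 and window $[0,2]$, size 1 and window $[1,3]$, and size 1 and window $[2,3]$.}
\label{fig:switch}
\end{center}
\end{figure}

\begin{lemma}\label{lem:structure}
If neither (A) nor (B) holds, then $(m,S)$ is tame.
\end{lemma}
\begin{proof}
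Let $b\le s$ be sizes. Since (A) fails, $\floor{\rho/b}$ takes a single value $\kappa_b(s)$ on the nonempty set $\Lambda\cap[s,s+b)$. Clearly $\kappa_b(b)=1$ and $\kappa_b(s)\ge\floor{s/b}$. Every residual $\rho\ge s$ can be brought into this set by subtracting $\floor{(\rho-s)/b}$ times $b$. Hence $\floor{(\rho-s)/b}=\floor{\rho/b}-\kappa_b(s)$. Extend $\kappa_b$ additively to multisets. If $T$ fits, has residual $\rho$ and contains no size below $b$, we obtain
\begin{equation}\label{eq:weight}
 \floor{\rho/b}=\floor{m/b}-\kappa_b(T).
\end{equation}

We call $\kappa=\kappa_a$ the \emph{weight}. Exactly $\mu-\kappa(s)$ jobs of size $a$ can be added to a job of size $s$, so equivalent sizes have the same weight. Let $A$ be the class of $a$. Equation (\ref{eq:weight}) with $b=a$ has three further consequences.
\begin{itemize}
\item A multiset of weight greater than $\mu$ does not fit.
\item A multiset of weight less than $\mu$ fits. Indeed, remove an element $s$. By induction the rest fits, and its residual is at least $(\kappa(s)+1)a>s$.
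\item A multiset of weight $\mu$ with an element of $A$ fits. Indeed, we can take this element to be $a$, and the rest fits with residual at least $a$.
\end{itemize}
It remains to understand the multisets of weight $\mu$ that avoid $A$. We call them \emph{critical}. Let $C$ be the class of $\max S$, and let $k$ be the weight of its sizes.

\paragraph{At most two classes}
If $S=A$, the pair is tame with $S_1=S$ and $M=\mu$. Otherwise a critical multiset consists of $\mu/k$ sizes from $C$, so either all critical multisets fit or none does. If all fit, take $(S_0,S_1,S_2)=(\emptyset,A,C)$ and $M=\mu$. If none fits, take $(S_0,S_1,S_2)=(A,\emptyset,C)$ and $M=\mu-1$.

\paragraph{At least three classes}
Let $S_1=S\setminus(A\cup C)$ and $b=\min S_1$. Fix any $c\in C$ and $\rho\in\Lambda\cap[c,c+a)$. Since (B) fails, no number obtained from $\rho$ by subtracting sizes lies in $[a,\max S_1)$. We use this fact twice.

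First, subtract $a$ from $\rho$ until we reach some $\rho'\in[a,2a)$. For every $s\in S_1$ we then have $a<b\le s\le\rho'<2a$. This gives $\kappa(s)=\kappa_b(s)=1$.

Second, subtract $b$ from $\rho$ as often as possible, which is $\kappa_b(c)$ times. The remainder is less than $b$, and hence less than $a$. Each subtraction lowers the quotient by $a$ by $\kappa(b)=1$. Therefore $\kappa_b(c)=\floor{\rho/a}=\kappa(c)$. Altogether $\kappa_b$ and $\kappa$ agree outside $A$.

As $a$ and $b$ are inequivalent, some multiset $T$ has its residual in $[a,b)\subseteq[a,2a)$. Its weight is $\mu-1$. Adding $b$ to it gives a multiset of weight $\mu$ that does not fit, so $T$ avoids $A$. Applying (\ref{eq:weight}) to $T$ yields $\floor{m/b}=\mu-1$. By (\ref{eq:weight}) again, no critical multiset fits. So the pair is tame with $S_0=A$, $S_2=C$ and $M=\mu-1$.
\end{proof}

Theorem~\ref{thm:tame} and Lemmas \ref{lem:switch}, \ref{lem:AB} and \ref{lem:structure} together give the classification for unit jobs.

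\begin{theorem}\label{thm:unit}
For fixed $m$ and $S$, the deadline problem for unit jobs is polynomial if $(m,S)$ is tame, and strongly NP-complete otherwise.
\end{theorem}

\begin{corollary}
The deadline problem for unit jobs is strongly NP-complete whenever $S$ contains $1$ and two other sizes. In particular $Pm|r_j;p_j=1;\size_j|L_{\max}$ is strongly NP-hard for every $m\ge3$. For two sizes $a<b$, the problem is polynomial if the numbers $f(j)=\floor{(m-jb)/a}$, $0\le j\le\floor{m/b}$, form an arithmetic progression, and strongly NP-complete otherwise.
\end{corollary}
\begin{proof}
For sizes $1<b<c$ we have $\Lambda=\{0,\ldots,m\}$, and (B) holds with $\rho=c$ and $G$ made of $c-1$ ones. For $S=\{a,b\}$, condition (B) cannot hold. The residuals in $[b,b+a)$ are the numbers $m-jb-f(j+1)a$ with $0\le j<\floor{m/b}$, and their quotients by $a$ are $f(j)-f(j+1)$. So (A) holds exactly when these differences are not all equal.
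\end{proof}

For example, sizes $2$ and $3$ are hard on six processors. Sizes $1,2,4$ are hard on four processors. This remains true if the processors form a hypercube and every job needs a subcube, since unit jobs of these sizes that fit can always be given disjoint subcubes.

\subsection{Longer jobs}

When $p\ge2$ two jobs can overlap partially, and two inequivalent sizes are already enough for a switch.

\begin{theorem}\label{thm:long}
For fixed $m$, $S$ and $p\ge2$, the deadline problem is polynomial if $(m,S)$ is uniform, and strongly NP-complete otherwise. In particular $P2|r_j;p_j=2;\size_j|L_{\max}$ is strongly NP-hard.
\end{theorem}
\begin{proof}
In the uniform case a multiset fits exactly when it has at most $\mu$ elements. We are then scheduling ordinary jobs of equal length with release times and deadlines on $\mu$ machines, which is polynomial \cite{Simons}.

Otherwise let $b=\max S$. Then $\mu$ copies of $a$ fit and $\mu$ copies of $b$ do not. Replacing the copies one at a time, we find a multiset $T$ with residual $\rho\in[a,b)$. Let $U$ be a multiset with residual in $[b,b+a)$. We build a switch on $[-p,4p]$ with red size $b$ and blue size $a$. All its local jobs are pinned, as follows.
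\begin{center}
\begin{tabular}{l|ccccc}
window & $[-p,0]$ & $[1,p+1]$ & $[p+1,2p+1]$ & $[2p,3p]$ & $[3p,4p]$\\ \hline
sizes & $\mu$ times $a$ & $U$ & $T$ & $\floor{\rho/a}$ times $a$ & $\mu$ times $a$
\end{tabular}
\end{center}
These jobs fit. They leave fewer than $a$ processors during $[-p,0]$, $[2p,2p+1]$ and $[3p,4p]$. As $[2p+1,3p]$ is too short for a job, every additional job lies in $[0,2p]$. A red job cannot overlap $T$, so it starts at $0$ or at $1$, and both are possible.

Every additional job starting before time $p$ runs during $[p-1,p]$. So does $U$, because $p\ge2$. A red job and $U$ leave fewer than $a$ processors. Hence there is at most one red job, and in its presence all blue jobs start at time $p$. If the red job starts at $0$, a blue job fits in $[p,2p]$. If it starts at $1$, it still runs along with $U$ during $[p,p+1]$, and no blue job fits. Now Lemma~\ref{lem:switch} applies.
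\end{proof}

\section{Maximizing throughput}

We now allow jobs to be rejected; see \cite{Sgall} for a survey of such problems. For unit jobs whose sizes are powers of two, on a hypercube, throughput can be maximized in polynomial time when the release times are equal \cite{YZ}, and more generally when the windows are nested \cite{Zajicek}. We show that with general windows even two processors are hard.

Let $p=1$, and let $(m,S)$ be tame but not flat. Then $k\ge2$, and both $S_2$ and $S_0\cup S_1$ are nonempty. We use only two sizes. The \emph{tall} size is taken from $S_2$. If $S_0\ne\emptyset$, the \emph{small} size is taken from $S_0$ and we put $M'=M+1$. Otherwise it is taken from $S_1$ and we put $M'=M$. By (\ref{eq:tame}), a slot with $i$ small and $j$ tall jobs satisfies $i+kj\le M'$. Moreover, next to $M'-k\ge0$ small jobs there is room for either one tall job or $k$ more small jobs. On two processors, $M'=k=2$.

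We keep the chains of Section~\ref{sec:sat} and change the blocks. Red jobs are now small and blue jobs are tall. A block $B$ of type $Q$ is a copy of $[0,4]$ with $d_B=r_B=1$ and the following local jobs:
\begin{itemize}
\item $M'-k$ small jobs pinned to each of the four slots;
\item two small jobs with windows $[1,3]$ and $[2,4]$, and $2k-3$ small jobs with window $[0,4]$;
\item two tall jobs with windows $[0,2]$ and $[2,3]$.
\end{itemize}
Type $P$ is the mirror image. For a word of $N$ blocks, call a schedule \emph{perfect} if it contains at least $(4M'-2k+2)N$ jobs.

\begin{lemma}\label{lem:perfect}
In a perfect schedule all red jobs are scheduled, their placement is regular, and every closed block contains a blue job. Conversely, suppose that each chain is declared entirely early or entirely late, and that the closed blocks can be matched to distinct blue jobs whose windows contain them. Then there is a perfect schedule with these early and late blocks.
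\end{lemma}
\begin{proof}
Suppose that $i$ small and $j$ tall jobs are scheduled. Including the red ones there are $(4M'-2k)N$ small jobs, and $i+kj\le4M'N$. Thus
\[
 i+j\ \le\ (1-1/k)\,i+4M'N/k\ \le\ (4M'-2k+2)N .
\]
So a schedule is perfect exactly when it contains all small jobs and $2N$ tall jobs. In that case the $2k-1$ unpinned small local jobs of a block need at least two slots without a tall job. Hence every block holds at most two tall jobs, and therefore exactly two. This leaves room for only one red job per block, so the placement is regular.

In a closed $Q$ the red job is in slot 1. The tall jobs then take two of the slots $2,3,4$. These cannot be adjacent, because of the small jobs with windows $[1,3]$ and $[2,4]$. So slot 4 holds a tall job, which can only be blue.

For the converse, fill an open $Q$ as follows. The local tall jobs go to slots 1 and 3, the small job with window $[1,3]$ to slot 2, and the one with window $[2,4]$ to slot 4, together with the red job. In a closed $Q$, the red job goes to slot 1, the tall job with window $[0,2]$ to slot 2, these two small jobs to slot 3, and the blue job to slot 4. In both cases exactly $2k-3$ places remain for the other unpinned small jobs. Type $P$ is symmetric, and Lemma~\ref{lem:chain} assigns the red jobs.
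\end{proof}

Blue jobs are now a scarce resource, and nested windows bound the number of closed blocks \emph{outside} an interval. This calls for a different layout.

\begin{lemma}\label{lem:cover}
If $(m,S)$ is tame but not flat, the throughput problem for unit jobs is strongly NP-hard.
\end{lemma}
\begin{proof}
We reduce from vertex cover. The graph has vertices $1,\ldots,\nu$ and edges $1,\ldots,q$, and we ask for a cover of at most $\gamma\le\nu$ vertices.

\paragraph{Construction}
Put $\alpha=\gamma+1$. Let $c_{l,i}=\alpha$ if vertex $l$ is an end of edge $i$, and $c_{l,i}=2\alpha$ otherwise. The time line is $F_1\cdots F_\nu\,G_\nu\cdots G_1$, where
\[
 F_l=L_{l,1}\cdots L_{l,q}\,Y_l,\qquad G_l=R_{l,q}\cdots R_{l,1}\,Z_l,\qquad Y_l=P^{\alpha+1},\qquad Z_l=Q^{\alpha},
\]
and $L_{l,i}$, $R_{l,i}$ are cells of width $c_{l,i}$. The chains are the sets $Y_l\cup Z_l$ and, for $l<\nu$, the sets $L_{l+1,i}\cup R_{l,i}$. They are nested, so they do not cross. Each block of the remaining cells $L_{1,i}$ and $R_{\nu,i}$ is a chain by itself. We shorten the window of its red job so that it must be late in $L_{1,i}$ and early in $R_{\nu,i}$.

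Order the pairs $(l,i)$ lexicographically. Let $\sigma_{l,i}$ be the sum of $c_{l',i'}$ over the pairs before $(l,i)$, and let $\sigma$ be the sum over all pairs. Let $A_{l,i}$ consist of the prefix of the word ending with the last $P$ of $L_{l,i}$ and the suffix starting with the first $Q$ of $R_{l,i}$. Thus $A_{l,i}$ is made of the cells of the earlier pairs, the chains $Y_{l'}\cup Z_{l'}$ for $l'<l$, the factor $Z_l$, and two half cells. We give this set the \emph{limit}
\[
 2\sigma_{l,i}+c_{l,i}+l\alpha+\gamma ,
\]
and we give the whole word the limit $2\sigma+\nu\alpha+\gamma$.

These sets form an increasing sequence $A^1\subset A^2\subset\cdots$ with increasing limits $u_1<u_2<\cdots$. Let $A^0=\emptyset$ and $u_0=0$. For each $h\ge1$ we create $u_h-u_{h-1}$ blue jobs whose window is the complement of $A^{h-1}$, which is an interval. Exactly $u_h$ blue jobs can run in $A^h$, and each of them can use any block of $A^h\setminus A^{h-1}$. So the closed blocks can be matched to distinct blue jobs if and only if every $A^h$ has at most $u_h$ closed blocks: for sufficiency, serve them in order of increasing $h$. The number of jobs and the length of the time line are polynomial.

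\paragraph{From a perfect schedule to a cover}
By Lemma~\ref{lem:perfect} all limits are respected. Every cell of width $c$ has at least $c$ closed blocks. Call vertex $l$ \emph{chosen} if $Z_l$ has an open block. That block is late, so all of $Y_l$ is late and closed. Thus $Y_l\cup Z_l$ has at least $\alpha+1$ closed blocks if $l$ is chosen, and at least $\alpha$ otherwise. By the limit of the whole word, at most $\gamma$ vertices are chosen.

Fix an edge $i$. Let $l$ be the smallest index such that all $Q$'s of $R_{l,i}$ are early; the index $\nu$ has this property. Then $L_{l,i}$ is entirely late. This holds by construction if $l=1$, and otherwise because it precedes a late block of $R_{l-1,i}$ in its chain. So both half cells of $A_{l,i}$ are entirely closed. If $\zeta$ is the number of closed blocks of $Z_l$, the limit of $A_{l,i}$ gives
\[
 2\sigma_{l,i}+(l-1)\alpha+\zeta+2c_{l,i}\ \le\ 2\sigma_{l,i}+c_{l,i}+l\alpha+\gamma ,
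\]
that is, $c_{l,i}+\zeta<2\alpha$. Hence $c_{l,i}=\alpha$ and $\zeta<\alpha$. So $l$ is a chosen end of edge $i$.

\paragraph{From a cover to a perfect schedule}
Make $Y_l\cup Z_l$ late if $l$ is in the cover, and early otherwise. For each edge $i$ pick an end $l(i)$ in the cover. Make $L_{l,i}$ late exactly for $l\le l(i)$, and $R_{l,i}$ late exactly for $l<l(i)$. This is constant on every chain and agrees with the shortened windows.

Every cell of width $c$ now has exactly $c$ closed blocks. The first $l$ of the chains $Y_{l'}\cup Z_{l'}$ have at most $l\alpha+\gamma$ closed blocks, for every $l\ge0$. So the limit of the whole word is respected. For $A_{l,i}$ it remains to check that $Z_l$ and the two half cells have at most $c_{l,i}+\alpha$ closed blocks. If $l\ne l(i)$, one of the half cells is entirely open. If $l=l(i)$, then $Z_l$ is entirely open and $c_{l,i}=\alpha$. Lemma~\ref{lem:perfect} gives a perfect schedule.
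\end{proof}

\begin{theorem}\label{thm:throughput}
Fix $m$, $S$ and $p$. The throughput problem is polynomial if $p=1$ and $(m,S)$ is flat, or if $(m,S)$ is uniform. In all other cases it is strongly NP-hard. In particular $P2|r_j;p_j=1;\size_j|\sum U_j$ is strongly NP-hard.
\end{theorem}
\begin{proof}
For a flat pair and $p=1$, we compute a maximum matching between the jobs and the main and extra places of the $n$ slots of Section~\ref{sec:tame}. For a uniform pair we have $P\mu|r_j;p_j=p|\sum U_j$, which is polynomial for every fixed number $\mu$ of machines \cite{BBKT}. The throughput problem contains the deadline problem, so the other cases follow from Theorems \ref{thm:unit} and \ref{thm:long} and Lemma~\ref{lem:cover}. The pair $(2,\{1,2\})$ is covered by the construction with $M'=k=2$.
\end{proof}

\section{Minimizing tardiness and weighted completion time}\label{sec:sum}

In this last problem we have unit jobs with release times, of size $1$ (\emph{small}) or $k$ (\emph{tall}), where $2\le k\le m$ are part of the input. There are no strict deadlines. Job $j$ pays $f_j(C_j)$ when it completes at time $C_j$, and we minimize the total cost. We assume that the functions $f_j-f_{j+1}$ are nondecreasing for $1\le j\le n$, where $f_{n+1}=0$. This holds for weighted completion times $w_jC_j$ with $w_1\ge\cdots\ge w_n\ge0$. It also holds for tardiness $\max\{0,C_j-d_j\}$ with $d_1\le\cdots\le d_n$.

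Moving a job earlier never increases the cost, so we use the $n$ slots of Section~\ref{sec:tame}. From now on $f_j(t)$ is the cost of job $j$ in the $t$-th of these slots. For $1\le h\le n$ and $1\le t<n$, put
\[
 \pi_{h,t}=(f_h-f_{h+1})(t+1)-(f_h-f_{h+1})(t)\ \ge 0 .
\]
By telescoping, the cost of a schedule is
\begin{equation}\label{eq:cost}
 \sum_j f_j(1)+\sum_{h,t}\pi_{h,t}\,|\{j\le h: C_j>t\}| .
\end{equation}
Let $\alpha_{h,s}$ and $\beta_{h,s}$ be the numbers of tall and of small jobs $j\le h$ with $r_j\ge s$. Consider integers $x_0=0,x_1,\ldots,x_n$ with $0\le x_t-x_{t-1}\le\floor{m/k}$. They give slot $t$ exactly $x_t-x_{t-1}$ tall places and $m-k(x_t-x_{t-1})$ small places. Define
\[
 V_{h,t}=\max_{0\le s\le t}\bigl(\alpha_{h,s}-(x_t-x_s)\bigr),\qquad
 W_{h,t}=\max_{0\le s\le t}\bigl(\beta_{h,s}-m(t-s)+k(x_t-x_s)\bigr).
\]
The \emph{greedy} assignment treats the slots in order, and fills the places of each kind with the waiting jobs of that kind that have the smallest indices.

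\begin{lemma}\label{lem:backlog}
In any assignment of jobs to these places, at least $V_{h,t}$ tall jobs and $W_{h,t}$ small jobs $j\le h$ are unfinished at time $t$. The greedy assignment attains all these bounds simultaneously.
\end{lemma}
\begin{proof}
A job released at time $s$ or later and finished by $t$ needs a place in $[s,t]$. This gives the lower bounds. For the greedy assignment, let $s\le t$ be the last slot with a tall place not taken by a job $j\le h$, or $s=0$ if there is none. All tall jobs $j\le h$ with $r_j<s$ are finished by time $s$. All tall places in $[s,t]$ are taken by jobs $j\le h$, which must then have $r_j\ge s$. So exactly $\alpha_{h,s}-(x_t-x_s)$ tall jobs $j\le h$ remain at time $t$. The same argument applies to small jobs.
\end{proof}

The factor $k$ in $W_{h,t}$ stands in the way of total unimodularity. We remove it by splitting $W_{h,t}$ into residue classes. Let $k'=\min\{k,n\}$. Every integer $0\le W\le n$ satisfies
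\begin{equation}\label{eq:split}
 W=\sum_{i=0}^{k'-1}\ceil{(W-i)/k},
\end{equation}
because the $i$-th term counts the integers in $[0,W)$ that are congruent to $i$ modulo $k$. We obtain the following linear program. Its variables $y_{h,t}$ and $z_{h,t,i}$ are indexed by $1\le h\le n$, $1\le t<n$ and $0\le i<k'$.

\begin{quote}
minimize $\sum_{h,t}\pi_{h,t}\bigl((y_{h,t}-x_t)+\sum_i(x_t-z_{h,t,i})\bigr)$\\
subject to $x_0=0$ and
\begin{align*}
\forall t\in[1,n]:&\quad 0\le x_t-x_{t-1}\le\floor{m/k} &\textbf{(places)}\\
\forall s\in[0,n-1]:&\quad \alpha_{n,s}\le x_n-x_s\le\floor{(m(n-s)-\beta_{n,s})/k} &\textbf{(finish)}\\
\forall h,t,\ s\in[0,t]:&\quad y_{h,t}-x_s\ge\alpha_{h,s} &\textbf{(tall)}\\
\forall h,t,i,\ s\in[0,t]:&\quad x_s-z_{h,t,i}\ge\ceil{(\beta_{h,s}-m(t-s)-i)/k}. &\textbf{(small)}
\end{align*}
\end{quote}

\begin{theorem}
For unit jobs of sizes $1$ and $k$ with release times, total tardiness and total weighted completion time can be minimized in polynomial time, even when $k$ and $m$ are part of the input.
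\end{theorem}
\begin{proof}
Fix an integer vector $x$ satisfying (places). The constraints (finish) say that $V_{n,n}=W_{n,n}=0$. By Lemma~\ref{lem:backlog} they hold exactly when all jobs can be assigned to the places of $x$. The smallest feasible $y$ and the largest feasible $z$ satisfy
\[
 y_{h,t}-x_t=V_{h,t},\qquad x_t-z_{h,t,i}=\ceil{(W_{h,t}-i)/k}.
\]
Since $0\le W_{h,t}\le n$, equation (\ref{eq:split}) shows that the best objective value for this $x$ is $\sum_{h,t}\pi_{h,t}(V_{h,t}+W_{h,t})$. By (\ref{eq:cost}) and Lemma~\ref{lem:backlog} this is, up to the constant $\sum_jf_j(1)$, the least cost of a schedule using the places of $x$, and the greedy assignment attains it. Every schedule uses the places of some $x$. So an optimal integer solution yields an optimal schedule.

Apart from $x_0=0$, every constraint bounds a difference of two variables by an integer. The constraint matrix is therefore totally unimodular. The program is feasible because a schedule exists. It is bounded because the constraints with $s=t$ make every term of the objective nonnegative. It has $O(n^3)$ variables and $O(n^4)$ constraints, so an optimal integer solution can be found in polynomial time.
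\end{proof}

In particular $P2|r_j;p_j=1;\size_j|\sum T_j$ and $P2|r_j;p_j=1;\size_j|\sum w_jC_j$ are polynomial. The total tardiness is zero exactly when all deadlines are met. So by Section~\ref{sec:find}, the first of these problems becomes strongly NP-hard with a third processor, or with jobs of length two.

\section{Conclusion}

The deadline and throughput problems are now classified for every fixed number of processors, set of sizes and job length. For the sum objectives our picture is incomplete. We do not know whether total tardiness of unit jobs is polynomial for all tame pairs, for example for $(11,\{3,4,8\})$. Our reductions also rely on deadlines, so they say nothing about $P3|r_j;p_j=1;\size_j|\sum w_jC_j$.

Lemma~\ref{lem:switch} uses no arithmetic property of the sizes. It only needs that feasibility is checked slot by slot and survives the removal of jobs. It would be interesting to know whether, for jobs that need several different resources, the absence of a switch again leads to a polynomial algorithm.

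\end{document}
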